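\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\HH{\mathbb{H}}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Existence of orthogonal instantons]{Existence of orthogonal instanton vector bundles on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for orthogonal instanton bundles on $\PP^3$. In rank $r\ge3$ and charge $c$, the only obstructions are congruences on $c$ for $r\le5$ and the three exceptional pairs $(r,c)=(3,7),(3,15),(4,3)$. We also determine when such a bundle exists without global sections. On $\PP^n$ we show that the least rank of an orthogonal instanton bundle of charge $c$ lies between $2n-2\log_2(n+c)$ and $2n$.
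\end{abstract}

\maketitle

\section{Introduction}

An {\it instanton bundle} of rank $r$ and charge $c\ge1$ on $\PP^n$, $n\ge2$, is a vector bundle $E$ which is the cohomology of a monad
\begin{equation}\label{monad}
0\to\OO(-1)^{c}\to\OO^{2c+r}\to\OO(1)^{c}\to0 .
\end{equation}
We call $E$ an {\it orthogonal $(r,c)$-instanton} if it is equipped with a symmetric isomorphism $E\to E^\vee$. An orthogonal bundle on $\PP^3$ with $c_2(E)=c\ge1$ is an instanton precisely when
\begin{equation}\label{vanishing}
h^0(E(-1))=h^1(E(-2))=0,
\end{equation}
see \cite[Theorem 3]{J}. This paper concerns the question of which pairs $(r,c)$ occur.

Instantons on $S^4$ with structure group $SO(r)$ give such bundles on $\PP^3$ \cite{ADHM,AHS}. These have even charge, and their existence is classical. Beyond them, orthogonal instantons have been hard to find. Farnik, Frapporti and Marchesi \cite{FFM} proved that there are none of rank $n-1$ on $\PP^n$ for odd $n$; together with a Chern class count this gives $r\ge n$. Jardim, Marchesi and Wi\ss dorf \cite{JMW} showed that an orthogonal instanton of odd charge is nontrivial on every line, and gave the example $T(-1)\oplus\Omega(1)$ of charge one. Abuaf and Boralevi \cite{AB} studied ranks $c-1$ and $c$ on $\PP^2$. Andrade, Marchesi and Mir\'o-Roig \cite{AMM} took up the search for existence criteria on $\PP^n$. They translated the problem into linear algebra, proved that $r\le(n-1)c$ when $h^0(E)=0$, and constructed examples of this maximal rank. The family of rank 3 and charge $4k$ on $\PP^3$ was studied by Faenzi and Pretti \cite{FP}. We know of no earlier example of odd charge and rank less than 6 on $\PP^3$.

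We give a complete answer on $\PP^3$ (Theorem \ref{main}). The charges that occur are the following.
\begin{center}
\begin{tabular}{l|l}
rank & charge\\ \hline
$r\le2$ & none\\
$r=3$ & $c\equiv0\pmod 4$, or $c\equiv7\pmod 8$ and $c\ge23$\\
$r=4$ & $c\not\equiv1\pmod4$ and $c\ne3$\\
$r=5$ & $c\not\equiv1\pmod4$\\
$r\ge6$ & all
\end{tabular}
\end{center}
If one asks that $h^0(E)=0$, the only further conditions are $r\le2c$ and $(r,c)\neq(5,3)$. On $\PP^n$ we raise the lower bound for the rank from $n$ to $2n-2\log_2(n+c)$, which is optimal up to the logarithmic term (Theorem \ref{Pn}). For $n\ge4$ we obtain the exact least rank in several infinite series of cases, but not in general.

The congruences come from the class of a spinor bundle in $K$-theory, in the spirit of the obstructions of Atiyah \cite{A1} to immersions and of Dugger and Isaksen \cite{DI} to sums-of-squares formulas. To change the rank we restrict a hyperweb to a subspace, or describe its rank by a Schur complement. These two techniques were used for symplectic instantons by Tikhomirov \cite{T} and by Bruzzo, Markushevich and Tikhomirov \cite{BMT}. The hardest case is rank 3 and odd charge. It amounts to finding rank 2 bundles $F$ with $c_1=-1$ and $H^1(\mathcal{E}nd\,F(-2))=0$, a condition studied for $c_1=0$ by Le Potier \cite{LP}. We obtain them by deforming a self-dual complex, the direct sum of a bundle of Hartshorne and Sols \cite{HS} and a shifted line bundle on a union of rational curves. This is a variant of the smoothing of elementary transformations along rational curves by Jardim, Markushevich and Tikhomirov \cite{JMT}.

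Section 2 fixes the notation. Section 3 contains the linear algebra of orthogonal instantons and all the non-existence results. In Section 4 we construct examples and prove Theorem \ref{Pn}. Section 5 treats rank 3 and completes the proof of Theorem \ref{main}.

\section{Notation and conventions}

We work over $\CC$. The space $\PP^n=P(V)$ parametrizes lines in a vector space $V$ of dimension $n+1$, and $\OO$ is its structure sheaf. The twist $\mathcal F(t)$ always refers to the hyperplane class. The line bundle of degree $d$ on a smooth rational curve is written $\OO_{\PP^1}(d)$. A sheaf or complex is {\it acyclic} if all its (hyper)cohomology groups vanish. Stability means slope stability, and $v_2$ is the 2-adic valuation.

A three-term complex $P:\cA\to\cB\to\cC$ of vector bundles is placed in degrees $-1,0,1$. Its symmetric square is the complex
\begin{equation}\label{S2}
S^2P:\quad\wedge^2\cA\to\cA\otimes\cB\to S^2\cB\oplus(\cA\otimes\cC)\to\cB\otimes\cC\to\wedge^2\cC
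\end{equation}
in degrees $-2,\dots,2$, and $\wedge^2P$ is obtained by interchanging $S^2$ and $\wedge^2$. Both are direct summands of $P\otimes P$, so they respect quasi-isomorphisms.

A bundle is {\it split} if it is a sum of line bundles. For a bounded complex $K$ of split bundles on $\PP^3$, the hypercohomology spectral sequence has only the rows $H^0(K^\bullet)$ and $H^3(K^\bullet)$. It gives exact sequences
\begin{equation}\label{rows}
\mathrm H^{p-4}(H^3(K^\bullet))\to \mathrm H^p(H^0(K^\bullet))\to\HH^p(K)\to \mathrm H^{p-3}(H^3(K^\bullet)),
\end{equation}
where $\mathrm H^p$ is the cohomology of a complex of vector spaces.

For a rank 2 bundle $F$, the bundle $\ad F=S^2F\otimes\det F^\vee$ is orthogonal of rank 3, with $c_2(\ad F)=4c_2(F)-c_1(F)^2$. Every orthogonal bundle of rank 3 on $\PP^n$ is of this form, because $SO(3)=PGL(2)$ and $\PP^n$ is simply connected with trivial Brauer group. If $c_1(F)\in\{0,-1\}$, then $F$ is stable if and only if $H^0(F)=0$, and in that case $H^0(\ad F)=0$.

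\section{Generalities on orthogonal instantons and necessary conditions for existence}

\subsection{Bilinear maps and hyperwebs}
Let $H$ be a vector space of dimension $c$, and let $(W,q)$ be a nondegenerate quadratic space of dimension $2c+r$. Consider linear maps
\begin{equation}\label{a}
a:H\otimes V\to W,\qquad a(h\otimes v)\ne0,\quad q(a(h\otimes v))=0\quad\text{for all }h,v\ne0.
\end{equation}
Such a map embeds $H\otimes\OO(-1)$ in $W\otimes\OO$ as an isotropic subbundle $U$, and $E(a)=U^\perp/U$ is an orthogonal $(r,c)$-instanton. Conversely, morphisms between instanton bundles lift uniquely to their monads \cite[II, Lemma 4.1.3]{OSS}. An orthogonal structure therefore lifts to a symmetric duality of (\ref{monad}), so every orthogonal instanton is of the form $E(a)$; compare \cite{JMW,AMM}. The monad gives $H^1(E(a)(-1))=H^\vee$ and an exact sequence
\begin{equation}\label{H0}
0\to H^0(E(a))\to W\xrightarrow{\,a^\vee} H^\vee\otimes V^\vee\to H^1(E(a))\to0 .
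\end{equation}
Thus $h^0(E(a))=0$ if and only if $a$ is surjective, and then $r\le(n-1)c$. Since (\ref{a}) is symmetric in $H$ and $V$, we obtain:

\begin{lemma}\label{transpose}
Let $c\ge3$. An orthogonal $(r,c)$-instanton exists on $\PP^n$ if and only if an orthogonal $(r+2c-2n-2,\,n+1)$-instanton exists on $\PP^{c-1}$. The same holds for instantons without global sections.
\end{lemma}

\begin{lemma}\label{restrict}
Let $E=E(a)$ have charge $c\ge2$, and let $H'\subset H$ be the kernel of $0\ne\xi\in H^\vee=H^1(E(-1))$. Then $E'=E(a|_{H'\otimes V})$ is an orthogonal $(r+2,c-1)$-instanton, filtered by subbundles with quotients $\OO(-1),E,\OO(1)$. If $H^0(E)=0$, then
$$H^0(E')\simeq\{l\in V^\vee\mid l\xi=0\ \text{in}\ H^1(E)\}.$$
\end{lemma}

\begin{proof}
The filtration comes from $U'\subset U\subset U^\perp\subset U'^\perp$, where $U'=H'\otimes\OO(-1)$. By (\ref{H0}), $H^0(E')$ is the intersection of $a^\vee(W)$ with $\xi\otimes V^\vee$, and $a^\vee(W)$ is the kernel of multiplication into $H^1(E)$.
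\end{proof}

\begin{definition}
An orthogonal instanton $E$ on $\PP^3$ is {\it regular} if $H^0(E)=0$ and $H^2(\wedge^2E)=0$.
\end{definition}

\begin{lemma}\label{raise}
If there is a regular $(r,c)$-instanton, then there is a regular $(r',c)$-instanton for every $r'$ with $r\le r'\le2c$.
\end{lemma}

\begin{proof}
Put $\mathbf A=\wedge^2H^\vee\otimes\wedge^2V^\vee$. This is the space of quadratic forms on $H\otimes V$ which vanish on decomposable tensors; we call them {\it hyperwebs}. A surjective map (\ref{a}) is the same thing as a hyperweb $\Phi=a^*q$ of rank $2c+r$ whose kernel $R$ contains no nonzero decomposable tensor. The last condition is open in $\mathbf A$.

Apply (\ref{rows}) to the exterior square of the monad of $E=E(a)$. It identifies $H^2(\wedge^2E)$ with the cokernel of
$$\Hom(H\otimes V,W)\to S^2H^\vee\otimes S^2V^\vee=S^2(H\otimes V)^\vee/\mathbf A,\qquad\delta\mapsto q(a(\cdot),\delta(\cdot)).$$
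The quadratic forms $q(a(\cdot),\delta(\cdot))$ are exactly those that vanish on $R$. Hence
\begin{equation}\label{obstruction}
H^2(\wedge^2E)=\coker(\mathbf A\to S^2R^\vee).
\end{equation}

Suppose $E$ is regular. Choose a splitting $H\otimes V=W\oplus R$, and write a hyperweb near $\Phi$ as a block matrix $\Phi'=\left(\begin{smallmatrix}X&Y\\Y^\vee&Z\end{smallmatrix}\right)$ with $X$ invertible. Set
$$\Sigma(\Phi')=Z-Y^\vee X^{-1}Y\in S^2R^\vee .$$
Then $\rk\Phi'=2c+r+\rk\Sigma(\Phi')$. The differential of $\Sigma$ at $\Phi'$ is restriction to the graph of $-X^{-1}Y:R\to W$, a subspace which contains $\ker\Phi'$. By (\ref{obstruction}), $\Sigma$ is smooth on a neighbourhood of $\Phi$, which we may take to consist of hyperwebs with no nonzero decomposable tensor in the kernel. The image of this neighbourhood is open and contains $0$, so it contains forms of every rank from $0$ to $\dim R=2c-r$. The corresponding instantons are regular by (\ref{obstruction}).
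\end{proof}

\subsection{The spinor obstruction}

\begin{proposition}\label{spinor}
If an orthogonal $(r,c)$-instanton exists on $\PP^n$, then $r\ge3$ and
\begin{equation}\label{div}
\Big\lfloor\frac r2\Big\rfloor\ \ge\ j-v_2\binom{c+j-1}{j}\qquad\text{for }0\le j\le n .
\end{equation}
\end{proposition}

\begin{proof}
An orthogonal bundle of rank at most 2 on $\PP^n$ is trivial or equal to $\OO(t)\oplus\OO(-t)$, so it has $c_2\le0$. Hence $r\ge3$.

Put $m=\lfloor r/2\rfloor$. After adding a trivial summand if necessary, we have $r=2m+1$. The Clifford algebra of $W$ then has a module $S$ of dimension $2^{c+m}$. For an isotropic subspace $U_0\subset W$, the module $S$ is free over $\wedge^\bullet U_0$. Indeed, $U_0$ lies in a hyperbolic subspace $U_0\oplus U_0^\vee$, whose Clifford algebra is $\operatorname{End}(\wedge^\bullet U_0)$.

It follows that the images $S_i$ of $\wedge^iU\otimes S\to S\otimes\OO$ are subbundles, with $S_i/S_{i+1}\simeq\wedge^iU\otimes G$, where $G=S_0/S_1$. In the ring $K(\PP^n)=\mathbb Z[u]/(u^{n+1})$, where $u=1-[\OO(-1)]$, this gives $2^{c+m}=[G](2-u)^c$. Therefore
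$$[G]=2^m\Big(1-\frac u2\Big)^{-c}=\sum_{j=0}^n2^{m-j}\binom{c+j-1}{j}u^j .$$
The coefficients must be integers, which is (\ref{div}).
\end{proof}

On $\PP^3$ the conditions (\ref{div}) read
\begin{equation}\label{congr}
r=3:\ \ c\equiv0\ (\mathrm{mod}\ 4)\ \text{ or }\ c\equiv7\ (\mathrm{mod}\ 8);\qquad r=4,5:\ \ c\not\equiv1\ (\mathrm{mod}\ 4).
\end{equation}

\subsection{The exceptional pairs}

\begin{proposition}\label{exceptions}
On $\PP^3$ there is no orthogonal $(r,c)$-instanton with $(r,c)=(4,3)$, $(3,7)$ or $(3,15)$. Every orthogonal $(5,3)$-instanton has a nonzero section.
\end{proposition}

\begin{proof}
Lemma \ref{transpose} turns a $(4,3)$-instanton into one of rank 2 on $\PP^2$, which does not exist. It turns a $(5,3)$-instanton into a $(3,4)$-instanton on $\PP^2$. The latter is $S^2F$ with $c_1(F)=0$ and $c_2(F)=1$. Since $\chi(F)=1$ and $h^2(F)=h^0(F(-3))$, the bundle $F$ has a nonzero section, and so does $S^2F$.

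Now let $E$ be a $(3,8k-1)$-instanton on $\PP^3$ with $k\in\{1,2\}$. Write $E=\ad F=S^2F(1)$, with $c_1(F)=-1$ and $c_2(F)=2k$. By (\ref{vanishing}), $H^0(S^2F|_\Pi)=0$ for every plane $\Pi$. Hence $H^0(F|_\Pi)=0$ and $H^0(F)=0$. So, for $t\le0$, every nonzero linear form maps $H^1(F(t-1))$ injectively to $H^1(F(t))$. Put $m_t=h^1(F(t))$. Riemann--Roch and Serre duality give
$$m_{-1}-m_{-2}=k,\qquad m_0-m_{-3}=3k-1 .$$
If $m_{-2}>0$, Hopf's lemma on bilinear maps without zero divisors gives $m_{-1}\ge m_{-2}+3$, which is impossible. Thus $m_t=0$ for $t\le-2$, $m_{-1}=k$ and $m_0=3k-1$. In particular the kernel of $H^1(F(-1))\otimes V^\vee\to H^1(F)$ has dimension at least $k+1$.

Let $P:\cA\to\cB\to\cC$ be a minimal Horrocks monad of $F$, that is, a monad of split bundles whose matrices have no nonzero constant entry \cite{BH}. The summands of $\cC$ correspond to the minimal generators of $H^1_*(F)$. So $\cC$ is the sum of $C_1\otimes\OO(1)$, where $C_1=H^1(F(-1))$, and of line bundles of degree $\le0$.

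A summand of $\cB$ of positive degree would map to zero in $\cC$. As $H^0(F)=0$, it would lie in the image of $\cA$, contrary to minimality. Hence the summands of $\cB$ have degree $\le0$, and those of $\cA$ have degree $\le-1$. By minimality $H^0(\cB)$ maps into $C_1\otimes V^\vee$. Its image contains the kernel above, so $h^0(\cB)\ge k+1$.

In the complex $S^2P(-1)$, the term of degree 0 has no sections. The sections of the term of degree 1 form the space $H^0(\cB)\otimes C_1$, and they are mapped into $\wedge^2C_1\otimes V^\vee$. By (\ref{rows}),
$$h^1(E(-2))=h^1(S^2F(-1))\ge k(k+1)-2k(k-1)=k(3-k)>0 .$$
This contradicts (\ref{vanishing}).
\end{proof}

\section{Explicit construction of orthogonal instantons}

\subsection{Example: ranks $2n$ and $2n-2$ on $\PP^n$}\label{polynomial}
Let $R_d$ be the space of polynomials in $z$ of degree less than $d$. Take $H=R_c$, $V=R_{n+1}$ and $W=R_{c+n}\oplus R_{c+n}^\vee$ with the hyperbolic form. The map $a(h\otimes v)=(hv,0)$ satisfies (\ref{a}) and gives an orthogonal $(2n,c)$-instanton.

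If $c$ is even and $n$ is odd, put $d=(c+n-1)/2$. Take $H=R_{c/2}^2$ and $V=R_{(n+1)/2}^2$, and let $W$ be the space of $2\times2$ matrices with entries in $R_d$. Let $q(w)$ be the coefficient of $z^{d-1}$ in $\det w$; this form is nondegenerate. The map $a(h\otimes v)=(h_iv_j)$ satisfies (\ref{a}) and gives an orthogonal $(2n-2,c)$-instanton.

\begin{theorem}\label{Pn}
Let $\rho(n,c)$ be the least rank of an orthogonal instanton of charge $c$ on $\PP^n$, and put $\nu=v_2\binom{n+c-1}{n}$. Then
$$2n-2\log_2(n+c)\ <\ 2n-2\nu\ \le\ \rho(n,c)\ \le\ 2n .$$
In particular $\rho(n,c)=2n$ if $\nu=0$. If $\nu=1$, $c$ is even and $n$ is odd, then $\rho(n,c)=2n-2$.
\end{theorem}

\begin{proof}
Combine the two examples with (\ref{div}) for $j=n$. By Kummer's theorem, $2^\nu\le n+c-1$.
\end{proof}

From now on the ambient space is $\PP^3$.

\subsection{Example: even charge, and odd charge in rank 6}
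For every $k\ge1$ there is a stable rank 2 bundle $I$ with $c_1=0$, $c_2=k$ and
$$H^1(I(-2))=H^1(S^2I(-2))=0 .$$
Indeed, take the Ward transform of an $SU(2)$-instanton of charge $k$ on $S^4$. The vanishing of $H^1(\,\cdot\,(-2))$ holds for the Ward transform of every unitary instanton, hence for both $I$ and $S^2I$; see \cite{ADHM,Hi}.

\begin{proposition}\label{easy}
Regular instantons exist for $(r,c)=(3,4k)$ and $(4,2k)$ with $k\ge1$, and for $(r,c)=(6,2k-1)$ with $k\ge2$.
\end{proposition}

\begin{proof}
By (\ref{monad}), any instanton $E$ has $H^2(E(t))=0$ for $t\ge-2$. The bundle $S^2I$ is an orthogonal $(3,4k)$-instanton without sections. It is isomorphic to its exterior square, so it is regular. The bundle $E=I\otimes\CC^2$, with the product of the two symplectic forms, is an orthogonal $(4,2k)$-instanton. It is regular because $\wedge^2E=S^2I\oplus\OO^3$.

Let $k\ge2$. For each plane $\Pi$ we have $H^0(I(-1)|_\Pi)=0$. A nonzero section of $I|_\Pi$ therefore vanishes on a finite scheme of length $k$, and so $h^0(I|_\Pi)\le1$. Hence multiplication by a nonzero linear form on $H^1(I(-1))\simeq\CC^k$ has kernel of dimension at most 1.

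Choose independent $\xi_1,\xi_2\in H^1(I(-1))$. No nonzero linear form kills $\xi=(\xi_1,\xi_2)\in H^1(E(-1))$. Lemma \ref{restrict} now gives a $(6,2k-1)$-instanton $E'$ without sections. The bundle $\wedge^2E'$ is filtered with quotients $E(-1)$, $\wedge^2E$, $\OO$ and $E(1)$, so $H^2(\wedge^2E')=0$.
\end{proof}

\subsection{Symplectic complexes and their deformations}\label{deform}

\begin{definition}
A {\it symplectic complex} is a complex $\cA\xrightarrow{\alpha}\cB\xrightarrow{\beta}\cC$ of split bundles with the following properties: $\cB$ has a symplectic form $\langle\ ,\ \rangle$ with values in $\OO(-1)$; $\cC=\cA^\vee(-1)$; $\beta$ is the transpose $\alpha^t:b\mapsto\langle\alpha(\cdot),b\rangle$; and all summands of $\cA$ have degree $\ge-2$.
\end{definition}

Our first symplectic complex is the monad of the bundles in \cite{HS}. Let $\ell=\{x=y=0\}$ be a line, and let $f,g$ be quadratic forms without common zero on $\ell$. Put
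\begin{equation}\label{M}
M:\quad\OO(-2)\xrightarrow{\alpha}\OO e_1\oplus\OO e_2\oplus\OO(-1)e_3\oplus\OO(-1)e_4\xrightarrow{\beta}\OO(1),
\end{equation}
$$\alpha=fe_1+ge_2-xe_3-ye_4,\qquad\beta=(x,y,f,g).$$
The form is given by $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$, all other pairs of basis vectors being orthogonal. The cohomology $F_0$ of $M$ is a rank 2 bundle with $c_1=-1$ and $c_2=2$. We say that $F_0$ is {\it balanced} on a smooth rational curve of degree $2e$ if it restricts to $\OO_{\PP^1}(-e)^2$.

\begin{lemma}\label{F0}
{\rm(i)} The bundle $F_0$ is stable, $H^2(\ad F_0)=0$ and $h^1(S^2F_0(-1))=2$.

{\rm(ii)} It is balanced on a general conic and on a general rational quartic.

{\rm(iii)} If $F_0'$ is defined in the same way by a line disjoint from $\ell$, then $F_0\otimes F_0'(-1)$ is acyclic and $H^0(F_0\otimes F_0'(1))=0$.
\end{lemma}

\begin{proof}
(i) The monad gives $H^0(F_0)=0$. The complex $S^2M$ is concentrated in degrees $-1,0,1$, and the summands of its term of degree $-1$ are $\OO(-2)$ and $\OO(-3)$. The only sections of $S^2M(-1)$ are those of its term $\OO^2\oplus\OO(-1)^2$ of degree 1. Now apply (\ref{rows}).

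(ii) The section
\begin{equation}\label{s}
s=ye_1-xe_2\in H^0(F_0(1))
\end{equation}
is nonzero outside $\ell$. Let $\Gamma$ be a smooth curve meeting $\ell$ at a point $p$, and not tangent to $\ell$ there. Denote by a dot the derivative along $\Gamma$. Since $\alpha(p)=fe_1+ge_2$, the section $s|_\Gamma$ has a simple zero at $p$ if
\begin{equation}\label{simple}
(f\dot x+g\dot y)(p)\ne0 .
\end{equation}
For $e=1,2$, take a smooth rational curve of degree $2e$ meeting $\ell$ in exactly $e$ points without tangency. After moving it by a general linear transformation of $(x,y)$, we have (\ref{simple}) at each of these points. Then $s$ generates a line subbundle of $F_0|_\Gamma$ of degree $-2e+e=-e$, with quotient of degree $-e$. So $F_0$ is balanced on $\Gamma$, and this is an open condition.

(iii) The row $H^0$ of $M\otimes M'(-1)$ is the map $\CC^4\to V^\vee$ given, up to signs, by the equations of the two lines. It is an isomorphism, and the row $H^3$ is its Serre dual. This proves acyclicity. By (i), $F_0\otimes F_0(-1)$ is not acyclic, so $F_0\not\simeq F_0'$. By stability, $H^0(F_0\otimes F_0'(1))=\Hom(F_0,F_0')=0$.
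\end{proof}

Now let $\Gamma$ be a disjoint union of smooth rational curves of even degrees, with normal bundle $N$. Let $L$ be the line bundle on $\Gamma$ which has degree $3e-1$ on each component of degree $2e$. Then $L^2\simeq\omega_\Gamma(3)\simeq(\det N)(-1)$.

\begin{lemma}\label{Q}
There is a symplectic complex $Q$ quasi-isomorphic to $L[-1]$. Its symmetric square is quasi-isomorphic to $N(-1)[-1]$.
\end{lemma}

\begin{proof}
The module $H^0_*(L)$ is Cohen--Macaulay of codimension 2 and vanishes in degrees $\le-2$. Let $Q:\cA\to\cB\to\cC$ be its sheafified minimal resolution. The summands of $\cC$ have degree $\le1$. Put $D=\mathcal Hom(-,\OO(-1))$. Then $DQ$ is the minimal resolution of $\mathcal Ext^2(L,\OO(-1))=L^{-1}\otimes(\det N)(-1)\simeq L$.

Lift this isomorphism to a chain map $\psi=(\psi_\cA,\psi_\cB,\psi_\cC):Q\to DQ$. The triple $\psi^*=-(D\psi_\cC,D\psi_\cB,D\psi_\cA)$ is also a chain map, and we claim that it induces the same map on $L$. This is a local question, invariant under homotopy equivalence. We may thus replace $Q$ by the Koszul complex of $\Gamma$, and $\psi$ by a multiple of the standard self-duality of that complex. The standard self-duality has alternating middle component and is fixed by $*$, which proves the claim.

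Consequently $\frac12(\psi+\psi^*)$ lifts an isomorphism to minimal resolutions, so it is an isomorphism. It makes $Q$ a symplectic complex.

The cohomology sheaves of $Q\otimes Q$ are $\mathcal Tor_i(L,L)=L^2\otimes\wedge^iN^\vee$, in degree $2-i$. Because of the odd shift, the exchange of factors acts on them by $-(-1)^i$. So $S^2Q$ has the single cohomology sheaf $L^2\otimes N^\vee\simeq N(-1)$, in degree 1.
\end{proof}

In the derived category we therefore have
\begin{equation}\label{decomp}
S^2(M\oplus Q)\simeq S^2F_0\ \oplus\ (F_0\otimes L)[-1]\ \oplus\ N(-1)[-1].
\end{equation}

\begin{proposition}\label{smoothing}
Assume that $H^1(F_0^\vee\otimes L)=0$, and let $\sigma:F_0\to L$ be surjective. Then there is a family $P_t$ of symplectic complexes, with constant terms and constant symplectic form, over a smooth pointed curve $(T,0)$, such that:

{\rm(i)} $P_0=M\oplus Q$. The derivative of the differential at $t=0$ interchanges the two summands, and its component $M\to Q[1]$ represents $\sigma$.

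{\rm(ii)} For general $t$, the complex $P_t$ is a monad whose cohomology is a stable rank 2 bundle $F_t$ with $c_1=-1$, $c_2=2+\deg\Gamma$ and $H^2(\ad F_t)=0$.
\end{proposition}

\begin{proof}
Write $P_0:\cA\xrightarrow{\alpha_0}\cB\to\cC$ for $M\oplus Q$. Let $Z$ be the zero scheme of the quadratic map
$$\Hom(\cA,\cB)=H^0(\cB\otimes\cC(1))\to H^0((\wedge^2\cC)(1)),\qquad\alpha\mapsto\alpha^t\alpha .$$
Up to a nonzero factor, the differential of this map at $\alpha_0$ is the last map in the row $H^0$ of $S^2P_0(1)$. As $H^3((\wedge^2\cA)(1))=0$, its cokernel embeds, by (\ref{rows}) and (\ref{decomp}), in
\begin{equation}\label{H2}
\HH^2(S^2P_0(1))=H^2(\ad F_0)\oplus H^1(F_0^\vee\otimes L)\oplus H^1(N)=0 .
\end{equation}
Here $H^1(N)=0$ because $N$ is a quotient of $\OO_\Gamma(1)^4$ and the components of $\Gamma$ are rational. Thus $Z$ is smooth at $\alpha_0$.

Next, $\Hom(F_0,L)=\HH^1(M^\vee\otimes Q)$. The term of degree $-2$ of $M^\vee\otimes Q$ has no $H^3$. So, by (\ref{rows}), $\sigma$ is represented by maps
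$$u:\cA_M\to\cB_Q,\qquad v:\cB_M\to\cC_Q,\qquad v\alpha_M+\beta_Qu=0 .$$
Let $\delta:\cA\to\cB$ be the off-diagonal map such that $u$ is a block of $\delta$ and $v$ is a block of $\delta^t$. The alternating form $\alpha_0^t\delta+\delta^t\alpha_0$ has zero diagonal blocks, and one of its off-diagonal blocks is $v\alpha_M+\beta_Qu=0$. Hence it vanishes, and $\delta$ is tangent to $Z$. A smooth curve mapping to $Z$ with this tangent vector gives (i).

Let $t$ also denote a local parameter on $T$, and let $\mathcal G$ be the cokernel of $\beta_t$ on $\PP^3\times T$. Then $\mathcal G/t\mathcal G=L$. Near a point $p\in\Gamma$, choose a section $b$ of $\ker\beta_M$ whose class in $F_0$ is mapped by $\sigma$ to a generator of $L$. Then $\beta_t(b)=tw$, where $w|_{t=0}=v(b)$ has class $\sigma(b)$ in $L$. By Nakayama's lemma $w$ generates $\mathcal G$ near $(p,0)$, so $t\mathcal G=0$ there.

The support of $t\mathcal G$ therefore misses $\PP^3\times\{0\}$. By properness, $\beta_t$ is surjective for general $t$, and then $\alpha_t$ is a subbundle embedding. The cohomology bundle $F_t$ has class $[F_0]-[L]$, which gives its rank and Chern classes. Finally, $\HH^0(P_0)=0$ and (\ref{H2}) give $H^0(F_t)=H^2(\ad F_t)=0$ by semicontinuity.
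\end{proof}

If $F_0$ is balanced on a component of $\Gamma$ of degree $2e$, then on that component
\begin{equation}\label{bal}
F_0^\vee\otimes L\simeq\OO_{\PP^1}(4e-1)^2,\qquad F_0\otimes L(-1)\simeq\OO_{\PP^1}(-1)^2 .
\end{equation}
The first bundle has no $H^1$, and its general section is a surjection $F_0\to L$. The second is acyclic.

\subsection{Example: odd charge in rank 4}

\begin{proposition}\label{rank4}
For every $j\ge0$ there is a regular $(4,4j+7)$-instanton.
\end{proposition}

\begin{proof}
Take $F_0,F_0'$ as in Lemma \ref{F0}(iii), and $j$ disjoint conics on which both are balanced. Let $F=F_t$ be given by Proposition \ref{smoothing} for the union of these conics and general $t$; for $j=0$ put $F=F_0$. The bundle $E=F\otimes F_0'(1)$ is orthogonal, with
$$c_2(E)=2c_2(F)+2c_2(F_0')-1=4j+7 .$$
By Lemma \ref{F0}(iii) and (\ref{bal}), applied to $F_0'$, the complex $P_0\otimes F_0'(-1)$ is acyclic and $\HH^0(P_0\otimes F_0'(1))=0$. By semicontinuity, $E(-2)$ is acyclic and $H^0(E)=0$. Moreover $\wedge^2E=\ad F\oplus\ad F_0'$ has no $H^2$.
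\end{proof}

\section{The existence theorem on $\PP^3$}

\subsection{Reduction to a vanishing theorem for rank 2 bundles}
The remaining examples come from the following result, which we prove in Subsection \ref{proofvan}.

\begin{theorem}\label{odd}
For every even $k\ge6$ there is a stable rank 2 bundle $F$ on $\PP^3$ with $c_1(F)=-1$, $c_2(F)=k$ and $H^1(\ad F(-2))=0$.
\end{theorem}

By Proposition \ref{exceptions} the bound $k\ge6$ is sharp. We can now deduce the main result.

\begin{theorem}\label{main}
{\rm(i)} An orthogonal $(r,c)$-instanton exists on $\PP^3$ if and only if one of the following holds:
\begin{itemize}
\item $r=3$, and either $c\equiv0\pmod4$, or $c\equiv7\pmod8$ and $c\ge23$;
\item $r=4$, $c\not\equiv1\pmod4$ and $c\ne3$;
\item $r=5$ and $c\not\equiv1\pmod4$;
\item $r\ge6$.
\end{itemize}

{\rm(ii)} One without global sections exists if and only if, in addition, $r\le2c$ and $(r,c)\ne(5,3)$. It can then be chosen with $H^2(\wedge^2E)=0$.
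\end{theorem}

\begin{proof}
Necessity follows from (\ref{H0}), Proposition \ref{spinor}, (\ref{congr}) and Proposition \ref{exceptions}.

For $F$ as in Theorem \ref{odd}, $E=\ad F$ is an orthogonal $(3,4k-1)$-instanton without sections. It is regular, since $\wedge^2E\simeq E$. Together with Propositions \ref{easy} and \ref{rank4}, this gives regular instantons for the pairs
$$(3,4j+4),\quad(3,8j+23),\quad(4,2j+2),\quad(4,4j+7),\quad(6,2j+3),\qquad j\ge0 .$$
Lemma \ref{raise} now yields (ii).

Subsection \ref{polynomial} gives a $(6,c)$-instanton for every $c$. Lemma \ref{restrict}, applied to a $(3,4)$-instanton, gives a $(5,3)$-instanton. Adding trivial summands to the bundles obtained so far proves (i).
\end{proof}

\begin{remark}
The deformations of a regular instanton as an orthogonal bundle are unobstructed. Hence, for every pair in Theorem \ref{main}(ii), the moduli stack has a generically smooth component of the expected dimension
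$$-\chi(\wedge^2E)=2c(r-2)-\binom r2 .$$
The list includes $(4,2)$, realized by two copies of a null correlation bundle. Charge 2 should therefore not be excluded, as it is in the arXiv version of \cite{AMM}.
\end{remark}

\begin{corollary}
There are stable instanton bundles of rank 3 on $\PP^3$ which are nontrivial on every line.
\end{corollary}

\begin{proof}
Take $E=\ad F$ with $F$ as in Theorem \ref{odd}. It is stable, since it has rank 3, $c_1=0$ and $H^0(E)=H^0(E^\vee)=0$. As $c_1(F)$ is odd, $E$ splits on each line as $\OO(-i)\oplus\OO\oplus\OO(i)$ with $i$ odd.
\end{proof}

By the Grauert--M\"ulich theorem this cannot happen in rank 2. Lemma \ref{transpose} and Theorem \ref{main} also settle the case of charge 4 in every dimension.

\begin{corollary}
Let $n\ge3$. Then $\rho(n,4)=2n-3$ if $n\equiv3\pmod4$, or if $n\equiv6\pmod8$ and $n\ge22$. If $4$ divides $n$, then $\rho(n,4)=2n$. In all other cases $\rho(n,4)=2n-2$.
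\end{corollary}

\subsection{Proof of Theorem \ref{odd}}\label{proofvan}
We apply Proposition \ref{smoothing} to a curve with one component in special position. This component will cancel the two classes in $H^1(S^2F_0(-1))$ to first order.

We use the following theorem \cite{GS,EV}: a general rational curve of degree $d\ge3$ in $\PP^3$ has normal bundle $N\simeq\OO_{\PP^1}(2d-1)^2$. Equivalently, $N(-2)$ is acyclic.

\begin{lemma}\label{curve}
For $e=2,3$ there are a smooth rational curve $\Gamma_1$ of degree $2e$, with $N(-2)$ acyclic, and a line $\ell$ with the following properties. The line meets $\Gamma_1$ in exactly $e$ points $p_1,\dots,p_e$, without tangency. The tangent lines to $\Gamma_1$ at $p_1$ and $p_2$ span two different planes with $\ell$.
\end{lemma}

\begin{proof}
Let $J$ be the variety of tuples $(\gamma,t_1,\dots,t_e)$, where $\gamma:\PP^1\to\PP^3$ has degree $2e$ and the $\gamma(t_i)$ are distinct points of a line $\ell$. In coordinates adapted to $\ell$ we have $\gamma=(hx',hy',z,w)$. Here $h$ is the binary form with zeros $t_1,\dots,t_e$, and $x',y'$ have degree $e$. Thus $J$ is irreducible. At a general point of $J$, the forms $x',y'$ are coprime and $(x':y')$ takes different values at $t_1$ and $t_2$. This gives the required incidence properties.

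It remains to check that the projection from $J$ to the space of maps $\gamma$ is dominant. For $e=2$ this is clear. For $e=3$, the variety $J$ is locally defined by two equations, which say that $\gamma(t_3)$ lies in the span of $\gamma(t_1)$ and $\gamma(t_2)$. Their derivatives with respect to $t_1,t_2$ are nonzero multiples of the tangent vectors $\dot\gamma(t_1),\dot\gamma(t_2)$ modulo that span. At a general point these vectors are independent, so the projection is smooth there, hence dominant.
\end{proof}

Write $k=2+2e+4j$ with $e\in\{2,3\}$ and $j\ge0$, and take $\Gamma_1,\ell$ from Lemma \ref{curve}. Choose the equations $x,y$ of $\ell$ and the quadrics $f,g$ in (\ref{M}) so that, along $\Gamma_1$,
\begin{equation}\label{special}
\dot y(p_1)=f(p_1)=0,\qquad\dot x(p_2)=g(p_2)=0 .
\end{equation}
If $e=3$, we also require (\ref{simple}) at $p_3$. Note that $\dot x$ and $g$ are nonzero at $p_1$, while $\dot y$ and $f$ are nonzero at $p_2$. Let $\Gamma$ be the union of $\Gamma_1$ and $j$ general rational quartics. The components are disjoint, $N(-2)$ is acyclic, and $F_0$ is balanced on the $j$ quartics.

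\smallskip
{\it Step 1: the restriction of $F_0$ to $\Gamma_1$.}
Let $K\subset F_0|_{\Gamma_1}$ be the line subbundle generated by the section $s$ of (\ref{s}), and let $\pi:F_0|_{\Gamma_1}\to K'$ be the quotient. If $b$ is a local generator of $K$, then $\pi=\langle b,\cdot\rangle$ up to a unit. Let $\tau$ denote a local parameter on $\Gamma_1$.

Away from $p_1$ and $p_2$, we can take $b=s$, or $b=s/\tau$ at $p_3$. This generator lies in the isotropic span of $e_1$ and $e_2$. At $p_1$ and $p_2$, respectively, put
\begin{align*}
b_1&=\tau^{-2}(gs+x\alpha)=\tau^{-2}\big((fx+gy)e_1-x^2e_3-xye_4\big),\\
b_2&=\tau^{-2}(fs-y\alpha)=\tau^{-2}\big(-(fx+gy)e_2+xye_3+y^2e_4\big).
\end{align*}
By (\ref{special}) these are regular local sections of $\ker\beta$. The function $\langle b_1,e_1\rangle=x^2/\tau^2$ is a unit at $p_1$, and $\langle b_2,e_2\rangle=-y^2/\tau^2$ is a unit at $p_2$. So, for $i=1,2$, the section $b_i$ generates $K$ at $p_i$, the vector $\pi(e_i)$ is nonzero at $p_i$, and $s$ vanishes there to order exactly 2.

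Thus $\deg K=-2e+(e+2)$, and
$$F_0|_{\Gamma_1}\simeq K\oplus K'\simeq\OO_{\PP^1}(2-e)\oplus\OO_{\PP^1}(-2-e).$$
On $\Gamma_1$ we get
$$F_0^\vee\otimes L\simeq\OO_{\PP^1}(4e-3)\oplus\OO_{\PP^1}(4e+1),$$
$$K\otimes L(-1)\simeq\OO_{\PP^1}(1),\qquad K'\otimes L(-1)\simeq\OO_{\PP^1}(-3).$$
Together with (\ref{bal}), this shows that $F_0^\vee\otimes L$ is globally generated and has no $H^1$. We may therefore fix a surjection $\sigma:F_0\to L$ with $\sigma(e_i)\ne0$ at $p_i$ for $i=1,2$. It also shows that $\pi$ induces an isomorphism
$$H^1(\Gamma,F_0\otimes L(-1))\simeq H^1(\Gamma_1,K'\otimes L(-1))\simeq\CC^2 .$$

\smallskip
{\it Step 2: the map
$$\mu:H^1(S^2F_0(-1))\to H^1(F_0\otimes L(-1))$$
induced by $ww'\mapsto w\otimes\sigma(w')+w'\otimes\sigma(w)$ is an isomorphism.}

Both spaces have dimension 2. On the plane $\Pi=\{x=0\}$, the vector $e_1$ is a section of $F_0$. Let $\varphi_1\in H^1(S^2F_0(-1))$ be the coboundary of $e_1^2\in H^0(S^2F_0|_\Pi)$. Put $Y=\Gamma_1\cap\Pi$, as a scheme. By naturality, the image of $\mu(\varphi_1)$ in $H^1(K'\otimes L(-1))$ is the coboundary of
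$$\eta=2\pi(e_1)\sigma(e_1)\in H^0(K'\otimes L|_Y).$$
We compute $\eta$ at each point of $Y$.
\begin{itemize}
\item Away from $p_1$ and $p_2$ we have $\langle b,e_1\rangle=0$, so $\eta=0$.
\item At $p_2$, the function $\langle b_2,e_1\rangle=-xy/\tau^2$ is a unit times $x/\tau$, so it is killed by $\tau$ in $\OO_Y$. On the other hand $\alpha(p_2)=fe_1$, so $e_1$ is zero in the fibre of $F_0$ at $p_2$. Hence $\sigma(e_1)$ is divisible by $\tau$, and $\eta=0$ in the local ring of $Y$ at $p_2$.
\item At $p_1$ the scheme $Y$ is reduced, and $\eta\ne0$ by Step 1.
\end{itemize}
Serre duality identifies $H^1(K'\otimes L(-1))$ with $H^0(\OO_{\PP^1}(1))^\vee$. Under this identification, $\mu(\varphi_1)$ is a nonzero multiple of evaluation at $p_1$. In the same way, the section $e_2^2$ on the plane $\{y=0\}$ gives a class $\varphi_2$ such that $\mu(\varphi_2)$ is a nonzero multiple of evaluation at $p_2$. These two functionals are independent, so $\mu$ is an isomorphism.

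\smallskip
{\it Step 3: deformation.}
Let $P_t$ be the family of Proposition \ref{smoothing} for $\Gamma$ and $\sigma$. Since $N(-2)$ is acyclic, (\ref{decomp}) gives
\begin{align*}
\HH^1(S^2P_0(-1))&=H^1(S^2F_0(-1))\oplus H^0(F_0\otimes L(-1)),\\
\HH^2(S^2P_0(-1))&=H^2(S^2F_0(-1))\oplus H^1(F_0\otimes L(-1)).
\end{align*}
Over the local ring of $T$ at $0$, the hypercohomology of $S^2P_t(-1)$ is computed by a minimal complex of finite free modules. Its terms reduce to $\HH^i(S^2P_0(-1))$ at $t=0$. Its differential is $td_1+O(t^2)$, where $d_1$ is induced by the derivative of the differential of $S^2P_t(-1)$.

By Proposition \ref{smoothing}(i), this derivative maps $S^2M$ and $S^2Q$ to $M\otimes Q$, and maps $M\otimes Q$ to $S^2M\oplus S^2Q$. So $d_1:\HH^1\to\HH^2$ has only two nonzero blocks. One of them is $\mu$, up to a nonzero constant. The other is a map
$$\mu':H^0(F_0\otimes L(-1))\to H^2(S^2F_0(-1)).$$

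The complexes $S^2P_t(-1)$ carry a perfect pairing with values in $\OO(-4)=\omega_{\PP^3}$. This pairing does not depend on $t$, and the three summands of $S^2P_0$ are mutually orthogonal for it. The differential is self-adjoint up to sign, and so is its derivative. Hence $\mu'$ is Serre dual to $\mu$, up to a nonzero constant.

By Step 2, $d_1:\HH^1\to\HH^2$ is an isomorphism. It follows that
$$H^1(\ad F_t(-2))=\HH^1(S^2P_t(-1))=0$$
for general $t$. By Proposition \ref{smoothing}(ii), $F_t$ is stable, with $c_1=-1$ and $c_2=2+2e+4j=k$. This completes the proof of Theorem \ref{odd}.\qed

\end{document}
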